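\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\what}{\widehat{w}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf The Round Complexity of Distributed Online Prediction and Stochastic Optimization with Smooth Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how often $n$ nodes must communicate in order to learn from $m$ independent samples as well as a single processor, when the losses are convex, Lipschitz and smooth. For online prediction with $m \ge n^3$, the minimax regret with $R$ communication rounds is $\Theta(n^{1/2^{R+1}}\sqrt{m})$. The optimal regret $O(\sqrt m)$ therefore takes $\log_2\log_2 n \pm O(1)$ rounds, however long the horizon. For every $m \ge n^2\log_2^4 n$ it takes $\Theta(\log\log n + \log n/\log(m/n^2))$ rounds. For stochastic optimization with $k \ge n$ samples per node, the minimax optimality gap after $R$ rounds is $\Theta(m^{-1/2} + k^{-1+1/2^{R+1}})$, so $R$ rounds give the centralized rate if and only if $n = O(k^{1-1/2^R})$. The constants in these rates do not depend on $R$ or on the dimension. One variance-reduced method attains all the upper bounds, and it has a gossip implementation for any connected graph. The lower bounds allow unlimited local computation and place no restriction on what the messages contain.
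\end{abstract}

\section{Introduction}

When data are spread over a network, the nodes must communicate to benefit from one another's samples. Dekel et al.~\cite{Dekel} showed that for smooth convex losses it is enough to average a mini-batch of gradients from time to time. Tsianos and Rabbat~\cite{TR} showed that the averages need not be exact, so that they can be computed by gossip. Both methods attain the statistical performance of one processor that sees all $m$ samples, and both synchronize the network at least on the order of $\sqrt m$ times.

Those results tell us how accurate each synchronization has to be. This paper asks how many synchronizations are needed, by any method. We answer with matching upper and lower bounds for the two problems studied in~\cite{TR}.

\subsection{Online Prediction}

There are $n$ nodes and $T$ time steps. At time $t$, node $i$ chooses a predictor $w_i(t)$ in a convex set $\W$, receives a sample $x_i(t)$, and pays $f(w_i(t),x_i(t))$. The $m=nT$ samples are independent and have a common unknown distribution. Let $F(w)=\E_x[f(w,x)]$, let $w^*$ minimize $F$ over $\W$, and put $\Delta(w)=F(w)-F(w^*)$. The expected regret of the network is
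\[
\Reg=\sum_{i=1}^n\sum_{t=1}^T\E\big[f(w_i(t),x_i(t))-f(w^*,x_i(t))\big]=\sum_{i=1}^n\sum_{t=1}^T\E[\Delta(w_i(t))].
\]
A single processor can guarantee $O(\sqrt m)$ and nothing better. Nodes that never communicate can guarantee $O(\sqrt{nm})$. We want to know what lies between these two rates.

\subsection{Stochastic Optimization}

Here each node holds $k$ samples from the start, so $m=nk$. After some communication, one node outputs a point $\what\in\W$. Its quality is the optimality gap $\E[\Delta(\what)]$. The best possible gap is of order $1/\sqrt m$ for a central processor~\cite{NY}, and of order $1/\sqrt k$ for an isolated node.

Accelerated mini-batch methods reach the central rate in $O(m^{1/4})$ rounds~\cite{Cotter}. Methods based on variance reduction reach it in logarithmically many rounds when $n\le k$, and in a constant number when $n$ is polynomially smaller than $k$~\cite{Lee,WWS}. This leaves open what one, two or three rounds can achieve, and whether the number of rounds must grow at all when $n\le k$.

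\subsection{Contributions}

Our first result is the tradeoff between regret and communication. When $m\ge n^3$, the price of isolation is a factor $\sqrt n$, and each round replaces this factor by its square root. No protocol does better, even if messages are unlimited and rounds are triggered by the data. For shorter horizons a second obstacle appears. We determine the number of rounds needed for optimal regret, up to a constant factor, for all $m\ge n^2\log_2^4n$.

Our second result is the minimax gap for every number of rounds when $n\le k$. Until it meets the central rate, the gap follows the sequence
\[
k^{-1/2},\quad k^{-3/4},\quad k^{-7/8},\quad k^{-15/16},\quad\dots
\]
In particular, the central rate takes $\log_2\log_2k\pm O(1)$ rounds when $n=k$.

The upper bounds combine known ideas, which we credit in Section~\ref{sec:discussion}. The main technical work is a lower bound (Theorem~\ref{thm:chain}) showing that a round can improve a gap $\varepsilon$ only to about $\sqrt{\varepsilon/k}$. It applies to arbitrary protocols, even with exponentially long messages. It yields both the sequence above and the second obstacle for online prediction.

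\subsection{Paper Organization}

Section~\ref{sec:notation} lists the assumptions and Section~\ref{sec:comm} defines the communication model. Section~\ref{sec:alg} describes the algorithm. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:analysis}. Section~\ref{sec:discussion} compares them with earlier work, and Section~\ref{sec:conc} lists what remains open.

\section{Notation and Assumptions}
\label{sec:notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\Pi_\W$ for projection onto $\W$, $[n]$ for $\{1,\dots,n\}$, and $\TV$ for total variation distance. Logarithms without a subscript are natural. We assume $n\ge4$.

\begin{ass}\label{ass:set}
The set $\W\subset\R^d$ is closed and convex, and its diameter is at most $D$.
\end{ass}

\begin{ass}\label{ass:loss}
For every $x$, the function $f(\cdot,x)$ is convex on $\R^d$ and has a $K$-Lipschitz gradient. Moreover $\norm{\nabla f(w,x)}\le L$ for $w\in\W$.
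\end{ass}

These are the conditions on the loss in~\cite{TR}, except that we ask for smoothness on $\R^d$ rather than only on $\W$. The variance of a gradient is at most $L^2$. The positive numbers $L,K,D$ are fixed, and hidden constants depend only on them unless we say otherwise.

Upper bounds hold in every dimension. A lower bound means that there are $\W$, $f$ and a prior on sampling distributions, all known to the nodes, under which every protocol of the stated kind has the stated expected error. We prove lower bounds for $L=K=D=1$. The general case follows by using the loss $\min\{LD,KD^2\}f(w/D,x)$.

\section{Communication Protocols}
\label{sec:comm}

\subsection{Rounds of All-to-All Communication}

In a \emph{round}, all nodes simultaneously send one message each, and every node receives all the messages. A message, a prediction or an output may be any function of the node's samples so far, the messages of earlier rounds, and shared random bits. In online prediction, a round held at time $t$ may use the samples up to time $t$, and it influences predictions from time $t+1$ on.

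One call to a distributed averaging routine, exact or approximate and on any graph, is a special case of a round. Lower bounds on rounds therefore apply to the number of such calls.

\subsection{Gossip}

Our algorithm also runs on a connected graph $G$. Let $P$ be a symmetric, positive semidefinite, doubly stochastic matrix that respects $G$ and has second eigenvalue $\lambda_2<1$. A gossip iteration multiplies the nodes' values by $P$. Put
\[
\ell=\left\lfloor\frac{\log n}{1-\lambda_2}\right\rfloor+1,
\]
so that $\lambda_2^\ell<1/n$. Every entry of $P^\ell$ is within $\lambda_2^\ell$ of $1/n$ and hence is positive. So one node can flood a vector to all others in $\ell$ steps. Also,
\begin{equation}\label{eq:gossip}
\sum_j[P^\ell]_{ij}^2=[P^{2\ell}]_{ii}\le 2/n .
\end{equation}
Let $\tau\ge1$ bound the number of samples that reach a node during $\ell$ steps. The latency, counted over the whole network as in~\cite{TR}, is $\mu=n\tau$.

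\section{Stochastic Gradient Descent with Shared Anchors}
\label{sec:alg}

The method runs in phases $r=0,\dots,R$. Phase $r$ uses $S_r$ samples per node, where $S_r$ is a positive multiple of $4$. Node $i$ predicts with its current point $w$, receives $x$, and updates $w\leftarrow\Pi_\W(w-\eta_rv)$. In phase $0$ the direction is $v=\nabla f(w,x)$. In later phases it is
\begin{equation}\label{eq:v}
v=\nabla f(w,x)-\nabla f(z_I,x)+g_i ,
\end{equation}
where $I$ is drawn afresh and uniformly from $[n]$. The \emph{anchors} $z_1,\dots,z_n$ and the vector $g_i$ are prepared during the previous phase, while the updates continue, as follows.
\begin{enumerate}
\item Node $j$ lets $z_j$ be the average of its predictors over the first quarter of the phase.
\item It lets $\widehat g_j$ be the average of $\nabla f(z_j,x)$ over its samples in the third quarter.
\item At the end of the phase there is one round, in which node $j$ sends $(z_j,\widehat g_j)$. Every node sets $g_i=\frac1n\sum_j\widehat g_j$.
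\end{enumerate}

The \emph{gossip version} requires $S_r\ge4\tau$. In the second quarter, node $1$ floods $z_1$ and all nodes adopt it as their anchor. In the fourth quarter, they run $\ell$ gossip iterations and obtain $g_i=\sum_j[P^\ell]_{ij}\widehat g_j$. Each node then stores only a constant number of vectors. Both versions compute at most three gradients per sample and never return to an old sample.

If the anchors have gap $\varepsilon$, then near the optimum \eqref{eq:v} has variance $O(\varepsilon)$. So $S$ local steps reduce the gap to about $\sqrt{\varepsilon/S}$, plus the error in $g_i$. The following lemma, proved in Appendix~\ref{app:phase}, makes this precise for both versions.

\begin{lem}\label{lem:phase}
There are a constant $C\ge1$ and step sizes $\eta_r$ with the following property. Define
\begin{equation}\label{eq:Gamma}
\Gamma_0=C\sqrt{S_0},\qquad
\Gamma_r=C\left(1+\sqrt{\Gamma_{r-1}\frac{S_r}{S_{r-1}}}+\frac{S_r}{\sqrt{nS_{r-1}}}\right).
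\end{equation}
For every node, the sum of $\E[\Delta(w)]$ over its $S_r$ predictors in phase $r$ is at most $\Gamma_r$.
\end{lem}

In the all-to-all version, one may round each anchor to a $(1/m)$-net of $\W$ before using it, and each $\widehat g_j$ to a $(1/m)$-net of the ball of radius $L$. This adds $O(1/m)$ to the two error terms in \eqref{eq:inputs} below and changes only constants. Messages of $O(d\log m)$ bits therefore suffice.

\section{Main Results}
\label{sec:results}

Assumptions~\ref{ass:set} and~\ref{ass:loss} are in force throughout.

\subsection{Online Prediction}

\begin{thm}\label{thm:onlineUpper}
The phase lengths can be chosen to give either of the following guarantees.
\begin{enumerate}
\item[(a)] For any $R\ge0$, at most $R$ rounds are used and $\Reg=O\big(n^{1/2^{R+1}}\sqrt m+n^{3/2}\big)$.
\item[(b)] If $m\ge n^2\log_2^4n$, at most $\lceil\log_2\log_2n\rceil+O\big(\log n/\log(m/n^2)\big)$ rounds are used and $\Reg=O(\sqrt m)$.
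\end{enumerate}
The gossip version replaces each round by $2\ell$ steps of communication between neighbours. It satisfies the same regret bounds with an additional term $O(\sqrt{n\mu})$.
\end{thm}

Thus, once $m\ge n^3+n\mu$, optimal regret is obtained with
\[
O\left(\frac{\log n\,\log\log n}{1-\lambda_2}\right)
\]
steps of communication over the entire run. This number does not depend on the horizon.

\begin{thm}\label{thm:onlineLower}
Consider protocols with at most $R$ rounds.
\begin{enumerate}
\item[(a)] If $m\ge n^2$, then $\Reg=\Omega\big(n^{1/2^{R+1}}\sqrt m\big)$. This holds for linear losses in dimension $O(\log^2n)$ and for messages of unlimited length. It holds even if the rounds are called by a scheduler who sees all past samples.
\item[(b)] Suppose the times of the rounds are fixed in advance and messages have $B$ bits. Let $Z=\lfloor T^{1/(R+2)}\rfloor$. If $Z\ge2^{10}$ and $Z^2\ge\log_2(mB)$, then $\Reg=\Omega(nZ)$, in dimension $O(T)$.
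\end{enumerate}
\end{thm}

Part (a) reflects the age of the information that a node has received. Part (b) reflects the limited use that a node can make of even very recent messages. Together they settle the round complexity.

\begin{cor}\label{cor:online}
If $m\ge n^3$, the minimax regret with $R$ rounds is $\Theta(n^{1/2^{R+1}}\sqrt m)$ for every $R\ge0$.

Now fix a sufficiently large constant $C_0$. Let $R^*$ be the least number of rounds, at prescribed times and with messages of $O(d\log m)$ bits, that guarantees $\Reg\le C_0\sqrt m$ in every dimension $d$. As $n\to\infty$,
\[
R^*=\Theta\left(\log\log n+\frac{\log n}{\log(m/n^2)}\right)\qquad\text{if } m\ge n^2\log_2^4n .
\]
If $m\ge n^{2+\delta}$ for a fixed $\delta>0$, then $R^*=\log_2\log_2n\pm O(1)$. Here the constants may also depend on $C_0$ and $\delta$.
\end{cor}

\subsection{Stochastic Optimization}

\begin{thm}\label{thm:batch}
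Let $n\le k$. For every $R\ge0$, the minimax optimality gap with $R$ rounds is
\[
\Theta\left(\frac1{\sqrt{nk}}+k^{-1+1/2^{R+1}}\right).
\]
The method of Section~\ref{sec:alg} attains the upper bound, and does so for $n>k$ as well. The lower bound holds in dimension $O(k\log\log k)$ for all protocols whose messages have at most $2^k$ bits.
\end{thm}

Comparing the two terms gives the following.

\begin{cor}\label{cor:batch}
For $n\le k$, a gap of $O(1/\sqrt m)$ is achievable with $R$ rounds if and only if $n=O(k^{1-1/2^R})$. If $n=k^a$ for a fixed $a\in(0,1)$ and $k\to\infty$, exactly $\lceil\log_2\frac1{1-a}\rceil$ rounds are needed. If $n=k$, the number is $\log_2\log_2k\pm O(1)$.
\end{cor}

So one round supports on the order of $k^{1/2}$ nodes, two rounds support $k^{3/4}$, and three support $k^{7/8}$.

Theorem~\ref{thm:onlineLower}(b) and the lower bound of Theorem~\ref{thm:batch} come from a single statement, in which the data may grow between rounds.

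\begin{thm}\label{thm:chain}
Let $k_1\le\dots\le k_{R+1}$ be positive integers, and define
\[
\varepsilon_{-1}=1,\qquad \varepsilon_r=\sqrt{\varepsilon_{r-1}/k_{r+1}}\quad(r=0,\dots,R).
\]
Assume that $k_{r+1}\varepsilon_r\ge2^{10}$ for $r=0,\dots,R$, that $R\le k_1$, and that $n,B\le2^{k_1}$. Consider protocols with $B$-bit messages in which round $t$ uses only the first $k_t$ samples of each node, and the output uses only the first $k_{R+1}$. Then $\E[\Delta(\what)]=\Omega(\varepsilon_R)$, in dimension $2^{11}(k_1+\dots+k_{R+1})$.
\end{thm}

\section{Analysis}
\label{sec:analysis}

\subsection{Proof of Theorem~\ref{thm:onlineUpper}}

In the all-to-all version put $\tau=1$. If the phases cover at least $T$ steps, Lemma~\ref{lem:phase} gives $\Reg\le n\sum_r\Gamma_r$. Apply $C\sqrt{ab}\le a/2+C^2b/2$ in \eqref{eq:Gamma} and sum over $r$ to obtain
\begin{equation}\label{eq:sum}
\frac{\Reg}{n}=O\left(\sqrt{S_0}+\sum_{r\ge1}\Big(1+\frac{S_r}{S_{r-1}}+\frac{S_r}{\sqrt{nS_{r-1}}}\Big)\right).
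\end{equation}

We will choose increasing real numbers $S_r^*$ and round $\max\{S_r^*,4\tau\}$ up to a multiple of $4$. This at most doubles each ratio $S_r/S_{r-1}$. It also gives
\[
\sqrt{S_0}\le\sqrt{2S_0^*}+\sqrt{8\tau},\qquad
\frac{S_r}{\sqrt{nS_{r-1}}}\le\frac{2S_r^*}{\sqrt{nS_{r-1}^*}}+4\sqrt{\tau/n}.
\]
There will be $O(\log n)$ phases. So rounding costs a constant factor and an additive regret $O(n\sqrt\tau)=O(\sqrt{n\mu})$. When $\tau=1$, the stated bounds absorb this term.

(a) Let $R_0=\lceil\log_2\log_2n\rceil$ and $\omega=n^{1/2^{R+1}}$. Since $\omega\le\sqrt2$ at $R=R_0$, we may assume $R\le R_0$. Take
\[
S_r^*=T\omega^2\,n^{-1/2^r}\,4^{-(R-r)},\qquad r=0,\dots,R .
\]
Then $S_R^*=T$, and
\[
\sqrt{S_0^*}=2^{-R}\omega\sqrt{T/n},\qquad
\frac{S_r^*}{\sqrt{nS_{r-1}^*}}=2^{1-(R-r)}\omega\sqrt{T/n},\qquad
\frac{S_r^*}{S_{r-1}^*}=4n^{1/2^r}.
\]
The first two kinds of terms sum to $O(\omega\sqrt{T/n})$, and the third kind sums to $O(\sqrt n)$. Now use \eqref{eq:sum}.

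(b) Let $X=\sqrt{T/n}\ge\log_2^2n\ge4$, and start from the schedule in (a) with $R=R_0$. Between $S_{r-1}^*$ and $S_r^*$, insert in increasing order all lengths $S_r^*X^{-j/2}$, $j\ge1$, that exceed $S_{r-1}^*$. At most
\[
\frac{2\log(S_R^*/S_0^*)}{\log X}=O\left(\frac{\log n}{\log X}\right)
\]
phases are inserted. Consecutive lengths now have ratio at most $\sqrt X$, so these ratios sum to $O(\sqrt X\log n)=O(X)$. The lengths inserted before $S^*_r$ sum to at most $S_r^*$, and each follows a phase of length at least $S_{r-1}^*$. Hence the last kind of term in \eqref{eq:sum} still sums to $O(X)$. Finally, $nX=\sqrt m$. \qed

\subsection{Proof of Theorem~\ref{thm:chain}}

We build a problem with $R+1$ hidden directions. Each direction is visible only to the network as a whole, and it serves as the address at which the next direction is stored. Lemma~\ref{lem:geometry} shows that a good predictor must find the last direction. Lemma~\ref{lem:information} shows that $R$ rounds are too few to find it.

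\paragraph{Hidden directions.}
For $r=0,\dots,R$, let $J_r=2^{11}k_{r+1}$ and $N_r=\lfloor e^{8k_{r+1}}\rfloor$. Fix a set $\U_r$ of $N_r$ unit vectors in $\{\pm J_r^{-1/2}\}^{J_r}$ with $|\ip{u}{u'}|\le1/8$ for distinct $u,u'$. Such a set exists: by Hoeffding's inequality, a uniformly random pair violates the condition with probability at most $2e^{-16k_{r+1}}$, and there are fewer than $e^{16k_{r+1}}/2$ pairs. The prior draws $u_r\in\U_r$ uniformly and independently for each $r$.

\paragraph{Samples.}
An \emph{entry of level $r$} is a pair $(j,\zeta)\in[J_r]\times\{\pm1\}$. It is \emph{tilted} if $j$ is uniform and $\zeta=\sign(u_{r,j})$ with probability $3/4$. A sample $x$ consists of
\begin{itemize}
\item one entry $(j_0,\zeta_0)$ of level $0$;
\item for each $r\ge1$ and each \emph{address} $u\in\U_{r-1}$, one entry $(j_{r,u},\zeta_{r,u})$ of level $r$.
\end{itemize}
Given the hidden directions, all entries are independent. The entry of level $0$ is tilted, and so is the entry of level $r$ at address $u_{r-1}$. All other entries are uniform.

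\paragraph{Loss.}
Write $w=(w_0,\dots,w_R)$ with $w_r\in\R^{J_r}$, and set
\[
a_r=\tfrac14\,2^{-(R-r)},\qquad b_r=\frac{a_r}{\sqrt{J_r}},\qquad
\nu_r=\frac{k_{r+1}\varepsilon_r}{256}\,b_r,\qquad q_r=\frac{4\nu_r}{a_{r-1}}\quad(r\ge1).
\]
The recursion for $\varepsilon_r$ gives $\nu_r^2=2^{-27}\varepsilon_{r-1}a_r^2$ and $\nu_rb_r=2^{-19}\varepsilon_ra_r^2$. Together with $k_{r+1}\varepsilon_r\ge2^{10}$ and $\varepsilon_r\le1$, this yields
\begin{equation}\label{eq:params}
4b_r\le\nu_r\le\frac{a_r}{256},\qquad\text{and for } r\ge1,\qquad q_r\le1,\qquad\nu_r^2=\frac{\nu_{r-1}b_{r-1}}{64}.
\end{equation}
Let $\W=\{w:\norm{w_r}\le a_r\text{ for all }r\}$, which has diameter less than $1$. For $r\ge1$, define the polyhedron
\[
\mathcal C_r(x)=\big\{(y,z)\in\R^{J_{r-1}}\times\R^{J_r}:\ q_r\ip{u}{y}-\zeta_{r,u}\,z_{j_{r,u}}\le3\nu_r\ \text{ for all }u\in\U_{r-1}\big\}.
\]
It contains the origin. Let $\psi_r(s)=s^2/4$ for $0\le s\le2\nu_r$ and $\psi_r(s)=\nu_rs-\nu_r^2$ for larger $s$. The loss is
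\[
f(w,x)=-\nu_0\zeta_0\,w_{0,j_0}+\sum_{r=1}^R\psi_r\Big(\dist\big((w_{r-1},w_r),\mathcal C_r(x)\big)\Big).
\]
The $r$th summand is a Moreau envelope of $\nu_r\dist(\cdot,\mathcal C_r(x))$. It is convex and $\nu_r$-Lipschitz, with a $\frac12$-Lipschitz gradient. Summands of the same parity involve disjoint blocks, so $f$ has a $1$-Lipschitz gradient. Also $\norm{\nabla f}\le\sum_r\nu_r\le1$. Thus Assumptions~\ref{ass:set} and~\ref{ass:loss} hold.

\begin{lem}\label{lem:geometry}
For every $w\in\W$,
\[
\Delta(w)\ge\frac{\nu_R}{16\sqrt{J_R}}\big(a_R-\ip{u_R}{w_R}\big).
\]
\end{lem}

\begin{proof}
We compute $\nabla F$ at $w^\circ=(a_0u_0,\dots,a_Ru_R)$. Fix $r\ge1$, let $(y,z)=(w^\circ_{r-1},w^\circ_r)$, and let $(j,\zeta)$ be the entry at address $u_{r-1}$. The constraint at this address has normal vector $h=(q_ru_{r-1},-\zeta e_j)$. The point $(y,z)$ violates it by
\[
V=\nu_r-\zeta\sign(u_{r,j})\,b_r\in\big[\tfrac34\nu_r,\tfrac54\nu_r\big].
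\]
Its projection onto that half-space is $(y',z')=(y,z)-Vh/(1+q_r^2)$.

By \eqref{eq:params}, $y'$ is a multiple of $u_{r-1}$ with coefficient in $[0,a_{r-1}]$. Every coordinate of $z'$ has magnitude at most $b_r+V\le\frac32\nu_r$. So at any other address, the left side of the constraint at $(y',z')$ is at most $\frac18q_ra_{r-1}+\frac32\nu_r=2\nu_r$. Hence $(y',z')$ lies in $\mathcal C_r(x)$ and is the projection onto it. The distance is below $2\nu_r$, so the gradient of the $r$th summand is $Vh/(2(1+q_r^2))$.

Since the entry is tilted,
\[
\E[V]=\nu_r-\frac{b_r}2,\qquad\E[V\zeta e_j]=\Big(\frac{\nu_r}2-b_r\Big)\frac{u_r}{\sqrt{J_r}} .
\]
The expected gradient of the summand is therefore $p_ru_{r-1}$ in block $r-1$ and $-\gamma_ru_r$ in block $r$, where, by \eqref{eq:params},
\[
\gamma_r\ge\frac{\nu_r}{16\sqrt{J_r}},\qquad
0\le p_r\le\frac{\nu_rq_r}2=\frac{2\nu_r^2}{a_{r-1}}=\frac{\nu_{r-1}}{32\sqrt{J_{r-1}}}.
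\]
The linear term contributes $-\gamma_0u_0$ with $\gamma_0=\nu_0/(2\sqrt{J_0})$. Thus $p_{r+1}\le\gamma_r$ for all $r$, where we put $p_{R+1}=0$. By convexity,
\[
F(w)-F(w^\circ)\ge\sum_{r=0}^R(\gamma_r-p_{r+1})\big(a_r-\ip{u_r}{w_r}\big).
\]
For $w\in\W$ every term is nonnegative. So $w^\circ$ is a minimizer, and the last term gives the claim.
\end{proof}

\begin{lem}\label{lem:information}
With probability at least $1/2$, the output satisfies $\ip{u_R}{\what_R}<a_R/2$.
\end{lem}

\begin{proof}
Fix the shared random bits. Consider the data of one node. A \emph{cell} is the list of entries that its samples have at one level and one address; level $0$ has a single cell. Let $U$ be the uniform law on the data. Let $\varrho_r$ be the density, relative to uniform, of the tilted cell of level $r$. Define
\[
P_s=\varrho_0\cdots\varrho_{s-1}\,U,\qquad s=0,\dots,R+1 .
\]
The true law is $P_{R+1}$. The law $P_s$ depends only on $u_0,\dots,u_{s-1}$. Under it the cells are independent, and those of level $s$ or higher are uniform.

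If only the first $k$ samples are retained, then $2^{-k}\le\varrho_r\le(3/2)^k$. So for any nonempty event $A$ determined by those samples,
\begin{equation}\label{eq:dominate}
P_{s+1}(\cdot\mid A)\le3^kP_s(\cdot\mid A).
\end{equation}

\emph{Step 1: an ideal execution.}
Given the messages before round $t$, let $A_{i,t}$ be the set of data consistent with the messages sent by node $i$. Given these messages and the hidden directions, the nodes' data are independent, with laws $P_{R+1}(\cdot\mid A_{i,t})$. Let $Q^s_{i,t}$ be the law of node $i$'s message in round $t$ when its data are drawn from $P_s(\cdot\mid A_{i,t})$.

In the real execution, the messages of round $t$ are conditionally independent with laws $Q^{R+1}_{i,t}$. In the \emph{ideal} execution we use $Q^t_{i,t}$ instead. The ideal messages of rounds $1,\dots,t$ are then generated from $u_0,\dots,u_{t-1}$ alone.

Couple the two executions round by round and use the triangle inequality. The total variation distance between their joint laws of hidden directions and messages is at most
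\begin{equation}\label{eq:hybrid}
\sum_{i=1}^n\sum_{t=1}^R\sum_{s=t}^R\E\big[\TV(Q^{s+1}_{i,t},Q^s_{i,t})\big],
\end{equation}
where the expectation refers to the ideal execution.

\emph{Step 2: one term of \eqref{eq:hybrid}.}
Fix $i$ and $t\le s$. Write $A=A_{i,t}$ and $k=k_s$. Samples after the $k$th play no role in the first $t$ rounds, so we discard them.

Let $\Xi$ be the pair formed by node $i$'s message in round $t$ and its cell at the tilted address of level $s-1$. The density $\varrho_{s-1}$ depends on the data only through $\Xi$. Hence
\[
P_s(\cdot\mid A,\Xi)=P_{s-1}(\cdot\mid A,\Xi).
\]
For $u\in\U_{s-1}$, let $\delta(\Xi,u)$ be the total variation distance from uniform of the level-$s$ cell at address $u$ under this conditional law. Let $\phi(\Xi)=\E_{P_s}[\varrho_s\mid A,\Xi]$. Since $\varrho_s$ has mean $1$ on a uniform cell,
\[
|\phi(\Xi)-1|\le(3/2)^k\,\delta(\Xi,u_{s-1}).
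\]
The law of $\Xi$ under $P_{s+1}(\cdot\mid A)$ has density $\phi/\E\phi$ relative to its law under $P_s(\cdot\mid A)$. Also $\frac12\E|\phi/\E\phi-1|\le\E|\phi-1|$. Using \eqref{eq:dominate}, we get
\begin{equation}\label{eq:onelevel}
\TV(Q^{s+1}_{i,t},Q^s_{i,t})\le(9/2)^k\,\E_{\Xi\sim P_{s-1}(\cdot\mid A)}\big[\delta(\Xi,u_{s-1})\big].
\end{equation}

The law of $\Xi$ on the right, and the function $\delta$, are determined by $u_0,\dots,u_{s-2}$ and the messages before round $t$. Since $s\ge t$, in the ideal execution $u_{s-1}$ is uniform and independent of these. We may therefore average over all addresses. Relative entropy from a product measure is at least the sum of the relative entropies of the marginals. With Pinsker's inequality this gives, for each value $\xi$ of $\Xi$,
\[
\sum_{u\in\U_{s-1}}2\,\delta(\xi,u)^2\le\log\frac1{P_{s-1}(A\cap\{\Xi=\xi\})}.
\]
Averaged over $\xi$, the right side is $\log(1/P_{s-1}(A))$ plus the entropy of $\Xi$ given $A$. That entropy is at most $B+k\log(2^{12}k)$. Moreover $P_{s-1}(A)\ge2^{-kR}U(A)$.

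The number $U(A)$ is a product, over the earlier rounds, of the conditional $U$-probabilities of node $i$'s messages. By \eqref{eq:dominate}, the ideal law of each such message is at most $3^{kR}$ times its conditional law under $U$. The expected negative logarithm of each factor is an entropy plus a relative entropy, so it is at most $B+kR\log3$. Altogether,
\[
\E\Big[\sum_u2\,\delta(\Xi,u)^2\Big]\le R(B+2kR)+kR+B+k\log(2^{12}k)\le4^k .
\]
Here we used $B\le2^k$, $R\le k$, and $k\ge k_1=(k_1\varepsilon_0)^2\ge2^{20}$.

Since $2N_{s-1}\ge e^{8k}$, Jensen's inequality bounds the expectation of \eqref{eq:onelevel} by $(9/2)^k2^ke^{-4k}\le6^{-k}$. Hence \eqref{eq:hybrid} is at most $nR^26^{-k_1}\le k_1^23^{-k_1}\le1/4$.

\emph{Step 3: the output.}
In both executions, generate the output by drawing the data of the output node $i$ from $P_{R+1}(\cdot\mid A_{i,R+1})$. The distance between the executions remains at most $1/4$. By \eqref{eq:dominate}, this law is at most $3^{k_{R+1}}P_R(\cdot\mid A_{i,R+1})$. In the ideal execution, an output drawn using the latter law is independent of $u_R$.

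If $M$ members of $\U_R$ have inner product at least $1/2$ with a vector of norm at most $1$, then
\[
M^2/4\le M+M(M-1)/8,
\]
so $M\le7$. The ideal probability that $\ip{u_R}{\what_R}\ge a_R/2$ is thus at most $7\cdot3^{k_{R+1}}/N_R\le1/4$. The real probability is at most $1/2$.
\end{proof}

The two lemmas give $\E[\Delta(\what)]\ge\nu_Rb_R/64=2^{-29}\varepsilon_R$, which proves Theorem~\ref{thm:chain}. \qed

\subsection{Proof of Theorem~\ref{thm:onlineLower}}

\paragraph{A linear building block.}
Let $h\in\{1,\frac12,\frac14,\dots\}$, let $N\ge1$, and set
\[
d'=64/h^2,\qquad a=\sqrt h/4,\qquad\beta=h/(16\sqrt N).
\]
Draw $\theta\in\{\pm1\}^{d'}$ uniformly. A sample $x\in\{\pm a/\sqrt{d'}\}^{d'}$ has independent signs with means $\beta\theta_l$. The loss is $-\ip{w}{x}$ on the ball of radius $a$. The gap of $w$ is then
\[
a^2\beta\,(1-\chi(w)),\qquad\text{where}\quad\chi(w)=\frac{\ip{\theta}{w}}{a\sqrt{d'}}\in[-1,1].
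\]

Given $N$ samples, the $\theta_l$ are independent. Their posterior means are $\bar\theta_l=\tanh(\Sigma_l\operatorname{artanh}\beta)$, where $\Sigma_l$ is the sum of the observed signs in coordinate $l$. Hence
\[
\E[\bar\theta_l^2]\le2\beta^2(N+N^2\beta^2)\le4N\beta^2=h^2/64 .
\]
Any $w$ computed from at most $N$ samples therefore satisfies
\begin{equation}\label{eq:chi}
\E[\chi(w)^2]\le\frac{\E\|\bar\theta\|^2+1}{d'}\le\frac{h^2}{32},\qquad\text{so}\qquad\E|\chi(w)|\le\frac h4 .
\end{equation}
Taking $h=1$ and $N=m$ recovers the classical bounds $\Omega(1/\sqrt m)$ on the gap and $\Omega(\sqrt m)$ on the regret, for all protocols.

\paragraph{Part (a).}
Let $\omega=n^{1/2^{R+1}}$. By the classical bound we may assume $\omega^2\ge64$. Put $s_0=0$ and $s_j=\lfloor s_j^*\rfloor$, where
\[
s_j^*=T\omega^2\,n^{-1/2^{j-1}}\,16^{R+1-j},\qquad j=1,\dots,R+1 .
\]
Then $s_1^*\ge1$, $s_{R+1}=T$, and $4\le s_{j+1}^*/s_j^*\le n$. The time intervals $I_j=(s_j,s_{j+1}]$, $j=0,\dots,R$, are disjoint and have length at least $s_{j+1}^*/4$.

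Use $R+1$ independent building blocks and add their losses. Block $j$ has $h_j=2^{-(R-j)}$ and $N_j=ns_j+s_{j+1}$. Since $\sum_ja_j^2\le1/8$, the assumptions hold. The dimension is $O(4^R)=O(\log^2n)$.

Let $\mathcal E_j$ be the event that no round is held at a time in $I_j$. At least one of these events occurs. For $t\in I_j$, let $\widetilde w_i(t)$ be the prediction that node $i$ would make if no round were held after time $s_j$. It is computed from at most $N_j$ samples, and it equals $w_i(t)$ on $\mathcal E_j$. By \eqref{eq:chi},
\[
\E\big[1-\chi_j(w_i(t))\big]\ge\E\big[\mathbf 1_{\mathcal E_j}(1-\chi_j(\widetilde w_i(t)))\big]\ge\max\{0,\Pr(\mathcal E_j)-h_j/4\}.
\]
The right sides sum over $j$ to at least $1/2$. Consequently
\[
\Reg\ge\frac12\min_j\,n|I_j|a_j^2\beta_j\ge\frac{n}{2^{11}}\min_j\frac{h_j^2s_{j+1}^*}{\sqrt{N_j}}.
\]
For $j=0$ we have $N_0\le s_1^*$ and $h_0^2\sqrt{s_1^*}=\omega\sqrt{T/n}$. For $j\ge1$ we have $N_j\le2ns_j^*$ and $h_j^2s_{j+1}^*/\sqrt{ns_j^*}=\frac14\omega\sqrt{T/n}$. Hence $\Reg=\Omega(\omega\sqrt{nT})$.

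\paragraph{Part (b).}
Let $t_1\le\dots\le t_R$ be the times of the rounds, adding empty rounds at time $T$ if necessary, and let $t_{R+1}=T$. Put $k_0=0$ and $k_j=Z^{j+1}$ for $j\ge1$. Let $r\ge0$ be the smallest index with $t_{r+1}\ge k_{r+1}$. It exists because $T\ge Z^{R+2}$.

Every prediction at a time in $(k_r,k_{r+1}]$ uses at most $k_{r+1}$ local samples and only the first $r$ rounds. Round $j\le r$ uses fewer than $k_j$ samples per node. So each such prediction is the output of an $r$-round protocol as in Theorem~\ref{thm:chain}.

For this schedule, $k_{j+1}\varepsilon_j=Z$ for every $j$. The other hypotheses follow from $Z^2\ge\log_2(mB)$ and $R\le\log_2T$. The hard instance and its prior depend only on the schedule, so the theorem applies to all these predictions at once. Therefore $\Reg=\Omega(n(k_{r+1}-k_r)\varepsilon_r)=\Omega(nZ)$. \qed

\subsection{Proof of Corollary~\ref{cor:online}}

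The first claim follows from part (a) of Theorems~\ref{thm:onlineUpper} and~\ref{thm:onlineLower}. The upper bounds on $R^*$ are Theorem~\ref{thm:onlineUpper}(b).

Suppose $\Reg\le C_0\sqrt m$ with $R$ rounds. Theorem~\ref{thm:onlineLower}(a) gives $n^{1/2^{R+1}}=O(1)$, that is, $R\ge\log_2\log_2n-O(1)$. This suffices when $m\ge n^{2+\delta}$, and in particular when $m\ge n^3$.

If $m<n^3$, let $X=\sqrt m/n\ge\log_2^2n$. In dimension $O(T)$ we have $\log(mB)=O(\log n)$. Either a hypothesis on $Z$ in Theorem~\ref{thm:onlineLower}(b) fails, or its conclusion gives $nZ=O(nX)$. In both cases $Z=O(X)$. Since $T\ge n$, it follows that $R+2=\Omega(\log n/\log X)$. Combining the two lower bounds proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:batch}}

\paragraph{Upper bound.}
We may assume that $k$ exceeds an absolute constant. We may also assume $R\le\lceil\log_2\log_2k\rceil$, since further rounds change the claimed bound by at most a factor $\sqrt2$. Take $S_r=4\lfloor k2^{-(R-r)}/8\rfloor$. Then $\sum_rS_r\le k$, $S_R\ge k/4$, and $S_r/S_{r-1}\le4$. With $y=2\sqrt{k/n}$, the recursion \eqref{eq:Gamma} gives
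\[
\Gamma_0\le C\sqrt k,\qquad\Gamma_r\le C\big(1+2\sqrt{\Gamma_{r-1}}+y\big).
\]
We claim that $\Gamma_r\le25C^2(k^{1/2^{r+1}}+y)$. This holds for $r=0$. If it holds for $r-1$, then, using $\sqrt y\le1+y$,
\[
\Gamma_r\le C\Big(1+10C\big(k^{1/2^{r+1}}+1+y\big)+y\Big)\le21C^2\big(k^{1/2^{r+1}}+y\big).
\]
The output is the average of one node's predictors in the last phase. By convexity its gap is at most $\Gamma_R/S_R$, which is the stated bound.

\paragraph{Lower bound.}
The term $1/\sqrt{nk}$ follows from \eqref{eq:chi}. If $k^{1/2^{R+1}}<2^{10}$, this term dominates the other up to a constant, because $n\le k$. Otherwise $R\le\log_2\log_2k$, and Theorem~\ref{thm:chain} applies with every $k_j=k$. In that case $\varepsilon_R=k^{-1+1/2^{R+1}}$. \qed

\section{Discussion}
\label{sec:discussion}

Table~\ref{tab:comparison} compares the round counts for stochastic optimization. The entries for distributed SVRG follow from the contraction bound of Lee et al.~\cite{Lee}, with the usual condition number of order $\sqrt m$. Wang, Wang and Srebro~\cite{WWS} obtain logarithmically many rounds for the population objective. Running such methods on a doubling schedule would give online prediction with polylogarithmically many rounds. Corollary~\ref{cor:online} replaces this by a number that, for long horizons, is independent of $m$ and optimal up to an additive constant.

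\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
Method & $n=k^a$, $0<a<1$ & $n=k$\\ \hline\hline
Mini-batch~\cite{Dekel,TR} & $O(m^{1/2})$ & $O(m^{1/2})$\\ \hline
Accelerated mini-batch~\cite{Cotter} & $O(m^{1/4})$ & $O(m^{1/4})$\\ \hline
Distributed SVRG~\cite{Lee} & $O(\frac1{1-a})$ & $O(\log m)$\\ \hline
This paper (necessary and sufficient) & $\lceil\log_2\frac1{1-a}\rceil$ & $\log_2\log_2k\pm O(1)$\\ \hline
\end{tabular}
\caption{Communication rounds used to reach a gap of order $1/\sqrt m$.}
\label{tab:comparison}
\end{table}

The algorithm builds on earlier ideas. The direction \eqref{eq:v} is the estimator of Johnson and Zhang~\cite{JZ}, used on fresh samples as in Frostig et al.~\cite{Frostig}. Song, Jiang and Ma~\cite{SJM} found a square-root recursion, and a resulting $\log\log$ number of epochs, for sequential finite sums. Doubly exponential schedules, and the pigeonhole argument for their optimality, are familiar from learning with switching costs~\cite{CDS} and from batched bandits~\cite{Perchet,Gao}. Wang et al.~\cite{WHCW} use an initial local phase to make communication independent of the horizon in distributed bandits.

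The closest lower bounds that we know in the literature restrict the algorithm or the number of rounds. Arjevani and Shamir~\cite{AS} prove multi-round bounds under a span assumption, and a one-round bound without it. Their instances do not come from independent samples. They ask for multi-round bounds free of structural assumptions, and Theorem~\ref{thm:chain} is such a bound. Lee et al.~\cite{Lee} treat randomly partitioned data for a class of first-order methods. Their bound is of order $\sqrt{\kappa/k}$ up to logarithms, where $\kappa$ is the condition number, so it is informative when $\kappa$ exceeds $k$. For $n\le k$ the relevant $\kappa$ is at most of order $k$.

Our construction draws on pointer chasing~\cite{NW}, on Shamir's hide-and-seek problem~\cite{Shamir}, and on Feldman's use of exponentially many nearly orthogonal vectors in convex losses~\cite{Feldman}. What it adds is a chain of hidden addresses that can be sampled independently at every node, together with a choice of scales that makes the chain match the variance-reduction recursion at every step.

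Our upper bounds do not conflict with known oracle lower bounds. Woodworth et al.~\cite{Woodworth} show that polynomially many rounds are needed if only $F$ is smooth and each sample supplies a single gradient. Kluger, Attia and Koren~\cite{Kluger} give a near-optimal gossip method in a stochastic-gradient model. We use the smoothness of each loss and evaluate it at more than one point, which is possible whenever a node sees the sample itself. Novoselov et al.~\cite{Novoselov} study related differences between oracles under interpolation. Finally, under strong convexity and higher-order smoothness, one-shot averaging can already be optimal for $n$ up to order $k$~\cite{ZDW}. Corollary~\ref{cor:batch} shows that under Assumptions~\ref{ass:set} and~\ref{ass:loss} alone, no one-round method goes beyond $n$ of order $\sqrt k$.

\section{Conclusion and Future Work}
\label{sec:conc}

For smooth convex losses, the statistical benefit of a network takes very few rounds, and the error decreases doubly exponentially with their number. We have determined this law up to constant factors for stochastic optimization with $n\le k$ and for online prediction with $m\ge n^3$. We have also determined the order of the number of rounds needed for optimal regret down to horizons of $n\log_2^4n$ samples per node.

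Several questions are not answered here. Theorem~\ref{thm:chain} uses samples with exponentially long descriptions. Some such feature is needed, since one round suffices when a node's data fit in a message, but the theorem leaves open whether logistic or linear regression can be learned in fewer rounds. Theorem~\ref{thm:onlineLower}(b) assumes prescribed times, and our algorithm assumes a known horizon and a common clock. When $n$ is much larger than $k$, the proof of Theorem~\ref{thm:batch} gives matching bounds only for the first $\log_2\log_2k-O(1)$ rounds.

\appendix

\section{Proof of Lemma~\ref{lem:phase}}
\label{app:phase}

In phase $0$, take $\eta_0=D/(L\sqrt{S_0})$. The usual analysis of projected stochastic gradient descent bounds the sum of the gaps by $LD\sqrt{S_0}$.

Let $r\ge1$, and assume the claim for phase $r-1$. Write $S=S_r$ and $\eta=\eta_r$, fix a node $i$, and put $e=g_i-\frac1n\sum_j\nabla F(z_j)$. Each anchor averages a quarter of some node's predictors. Each $\widehat g_j$ uses $S_{r-1}/4$ samples that are independent of the anchors and of the other nodes' samples. Using convexity, and \eqref{eq:gossip} for the gossip version, we obtain
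\begin{equation}\label{eq:inputs}
\E[\Delta(z_j)]\le A:=\frac{4\Gamma_{r-1}}{S_{r-1}},\qquad\E\norm e^2\le\frac{8L^2}{nS_{r-1}}.
\end{equation}

Smoothness and convexity of $f(\cdot,x)$ on $\R^d$ imply~\cite[Theorem~2.1.5]{Nesterov} that
\[
\E_x\norm{\nabla f(w,x)-\nabla f(w^*,x)}^2\le2K\big(\Delta(w)-\ip{\nabla F(w^*)}{w-w^*}\big)\le2K\Delta(w)
\]
for $w\in\W$. Hence the direction \eqref{eq:v} is $v=\nabla F(w)+e+\xi$, where $\xi$ has conditional mean zero and
\[
\E\norm\xi^2\le\E\norm{\nabla f(w,x)-\nabla f(z_I,x)}^2\le4K\big(\E[\Delta(w)]+A\big).
\]

Let $w^+=\Pi_\W(w-\eta v)$ with $\eta\le1/(8K)$. We have
\begin{align*}
\Delta(w^+)&\le\ip{\nabla F(w)}{w^+-w^*}+\frac K2\norm{w^+-w}^2,\\
2\eta\ip{v}{w^+-w^*}&\le\norm{w-w^*}^2-\norm{w^+-w^*}^2-\norm{w^+-w}^2 .
\end{align*}
Combine these with $-\ip{\xi}{w^+-w}\le\eta\norm\xi^2+\norm{w^+-w}^2/(4\eta)$ to get
\[
\Delta(w^+)\le\frac{\norm{w-w^*}^2-\norm{w^+-w^*}^2}{2\eta}+D\norm e-\ip{\xi}{w-w^*}+\eta\norm\xi^2 .
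\]

Let $\Sigma$ be the sum of the expected gaps in the phase. The first predictor has gap at most $LD$. Summing the last inequality and taking expectations gives
\[
\Sigma\le LD+\frac{D^2}{2\eta}+SD\,\E\norm e+4K\eta\,(\Sigma+SA).
\]
Choose $\eta=\min\{1/(8K),\,D/\sqrt{8KSA}\}$. Then $4K\eta\le1/2$, and so
\[
\Sigma\le2LD+8KD^2+2D\sqrt{8KSA}+2SD\,\E\norm e .
\]
By \eqref{eq:inputs}, this is at most $\Gamma_r$ for $C=\max\{1,\ 6LD+8KD^2,\ 12D\sqrt K\}$. \qed

\end{document}
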